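# Well-posedness in the uniform norm for the conservative stochastic Cahn–Hilliard equation with reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debussche and Zambotti solved the conservative stochastic Cahn–Hilliard equation with reflection for continuous nonnegative initial data. They left open whether the solution is continuous up to time zero and whether the reflection measure is finite. We prove both statements for every such datum, together with continuous dependence in the uniform norm. We also show that the reflection mass up to time $t$ has exact order $t^{1/4}$ if the datum vanishes on an interval, and is $o(t^{1/4})$ otherwise.

## 1. Introduction

Consider, on $[0,1]$ with Neumann conditions,
$$\partial_tu=-\partial_x^2(\partial_x^2u+\eta)+\sqrt2\,\partial_x\dot W,\qquad u\ge0,\quad \eta\ge 0,\quad \int u\,d\eta=0,\tag{1.1}$$
where $\dot W$ is space-time white noise. This is the equation of [DZ] after the time change $t\mapsto 2t$. Primes denote $x$-derivatives. The equation means that, for smooth $h$ with $h'=h'''=0$ at $0$ and $1$,
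$$\langle u_t-u_s,h\rangle=-\int_s^t\langle u_r,h''''\rangle dr-\int_{(s,t]\times[0,1]}h''\,d\eta-\sqrt2\int_s^t\!\!\int_0^1h'\,dW,\qquad 0<s<t.\tag{1.2}$$
Let $\mathcal C$ be the set of continuous nonnegative functions on $[0,1]$ with positive mean, with the uniform metric.

**Known results.** The main theorem of Debussche and Zambotti [DZ, Theorem 6.2] gives, for $u_0\in\mathcal C$, a unique strong solution such that

- $u\in C((0,\infty)\times[0,1])\cap C([0,\infty);H^{-1})$;
- $\eta$ is finite on $[\delta,T]\times[0,1]$ for every $\delta>0$.

In Remark 6.3 they state that they could prove neither continuity of $u$ nor finiteness of $\eta$ on $[0,T]\times[0,1]$. They obtain both only for almost every datum under the invariant measure, and almost every such datum is strictly positive.

The extensions to singular drifts by Goudenège [G], and to two walls by Debussche and Goudenège [DG], use solution classes with the same two restrictions. Other later work concerns interface fluctuations [Z] and Harnack inequalities and ergodicity [GX]. To my knowledge, the questions of Remark 6.3 have remained open. For the second-order equation, continuity at time zero comes from the maximum principle [NP], which fails for (1.1).

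**New result.** Write $L_t=\eta((0,t]\times[0,1])$.

**Theorem.** Let $u_0\in\mathcal C$ and $T>0$.

**(a)** Almost surely $u\in C([0,T]\times[0,1])$. Moreover $\mathbb E e^{\lambda L_T}<\infty$ for every $\lambda$. In particular (1.2) holds with $s=0$.

**(b)** Let $u_0^n\to u_0$ in $\mathcal C$, and drive all solutions by the same noise. Then, in probability, $u^n\to u$ uniformly and $\eta^n\to\eta$ weakly on $[0,T]\times[0,1]$.

**(c)** If $u_0$ vanishes on a nondegenerate interval, then almost surely
$$0<\liminf_{t\downarrow0}t^{-1/4}L_t\le\limsup_{t\downarrow0}t^{-1/4}L_t<\infty .$$
Otherwise $t^{-1/4}L_t\to0$ almost surely.

Finiteness of $\eta$ is the easy part. Part (c) explains why continuity is hard. An empty interval absorbs mass of order $t^{1/4}$ by time $t$. This is exactly the mass of a spike of height one at the parabolic length $t^{1/4}$.

The proof works with the nondecreasing primitive of $u$. The main step is a bound on mass transport with no logarithmic loss (Section 4). It is combined with an $\varepsilon$-regularity lemma and a Liouville theorem (Section 5) in a blow-up argument (Section 6).

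Several general techniques are borrowed: the interior-point bound for reflection terms [C, DG], Harnack inequalities by coupling [ATW, GX], Campanato's iteration, and regularity by blow-up [S].

## 2. Preliminaries

### Quoted facts

Let $c$ be the conserved mean of $u$, and put $w_t(x)=\int_0^xu_t$. For $y$ of mean zero let $|y|_H=\|\int_0^\cdot y\|_2$. Let $\gamma_c$ be the law of $c+B-\int_0^1B$, where $B$ is Brownian motion, and let $\nu_c=\gamma_c(\,\cdot\mid y\ge0)$. A variable $X$ is *$\sigma$-sub-Gaussian* if $\mathbb P(|X|>\lambda\sigma)\le2e^{-\lambda^2}$ for all $\lambda>0$.

We use the following results of [DZ].

**(F1)** (Theorem 6.2, Proposition 6.4.) The solution is Markov, and its semigroup $P_t$ preserves $\nu_c$. Random initial data independent of $W$ are allowed. We write $\mathbb P_{\nu_c}$ for the stationary law.

**(F2)** (Section 3, Theorem 5.1, Lemma 5.3, Proposition 6.1.) The *penalized equation* has $\varepsilon^{-1}u^-\,dt\,dx$ in place of $\eta$. It is solved pathwise and has the invariant law
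$$\nu_c^\varepsilon=\mathcal Z_\varepsilon(c)^{-1}e^{-\|y^-\|_2^2/2\varepsilon}\gamma_c .$$
As $\varepsilon\to0$, its semigroup converges pointwise to $P_t$ on bounded, uniformly $H^{-1}$-continuous functions. Its stationary solution and measure converge in law to those of (1.1), for the uniform and weak topologies on $[0,T]\times[0,1]$.

**(F3)** (The Lyons–Zheng decomposition in the proof of Lemma 5.2, passed to the limit.) Under $\mathbb P_{\nu_c}$, the variable $\langle w_t-w_s,\phi\rangle$ is $C\|\phi\|_2|t-s|^{1/2}$-sub-Gaussian.

We also use these standard facts.

- For $a\le1$, $\mathbb P(\|B\|_\infty\le a)\ge e^{-C/a^2}$.
- If $g\in H^1$ has mean $c$ and $S$ is symmetric, the Cameron–Martin formula gives $\gamma_c(g+S)\ge e^{-\|g'\|_2^2/2}\gamma_0(S)$.
- Borell's inequality [B] states that $\gamma(A+r\mathcal B)\ge\mathcal N(\mathcal N^{-1}(\gamma(A))+r)$. Here $\gamma$ is Gaussian, $\mathcal B$ is its Cameron–Martin unit ball, and $\mathcal N$ is the normal distribution function.
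- (Chaining.) If a process on a cube has $|p-q|^\alpha$-sub-Gaussian increments, its Hölder seminorm of any smaller order is $C$-sub-Gaussian.
- (Gagliardo–Nirenberg.) On a line or half-line,
$$\|f'\|_4^4\le C\|f\|_\infty^2\|f''\|_2^2.\tag{2.1}$$

### The equation for the primitive

Let $z$ solve the linear equation ($\eta=0$, no constraint) with $z_0=0$, and put $Z_t(x)=\int_0^xz_t$. The process $z$ is jointly continuous [DZ, Section 2]. Its Fourier series gives $\mathbb E|Z_t(x)-Z_s(y)|^2\le C(|t-s|^{3/4}+|x-y|^2)$. Hence $Z$ is locally $\frac13$-Hölder in time, uniformly in $x$.

Extend $u,z,\eta$ evenly and $2$-periodically, doubling any boundary mass of $\eta$. Then $Y=w-Z$ and $\mu=\eta$ satisfy
$$\partial_tY+Y''''=-\mu'\tag{E}$$
on $(0,\infty)\times\mathbb R$. Since $w_t$ is monotone and $w_t\to w_0$ in $L^2(0,1)$, the function $w$ is continuous on $[0,\infty)\times\mathbb R$.

In general, a *solution of* (E) on a rectangle consists of a continuous $Y$ with $Y'$ locally bounded, and a signed Radon measure $\mu$. The equation is tested in $x$ and integrated over intervals $(s,t]$. The solution is *regular* if $Y'$ is continuous at $|\mu|$-almost every point.

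Fix an even mollifier $\rho\ge0$ supported in $[-1,1]$. We write $Y_\epsilon,\mu_\epsilon$ for convolution in $x$ with $\rho_\epsilon$.

**Lemma 2.1 (chain rule).** Let $(Y,\mu)$ solve (E). Let $\Psi(t,x,y)$ be smooth and vanish near the graph of $Y$ for $x$ outside a compact set. Put $F=\Psi_y(t,x,Y)$. Then $Y''\in L^2_{\rm loc}$ and
$$\Big[\int\Psi\,dx\Big]_s^t=\iint(\Psi_t-Y''F'')+\iint\Psi_{xy}\,d\mu+\lim_{\epsilon\to0}\iint\Psi_{yy}(\cdot,Y_\epsilon)Y_\epsilon'\,d\mu_\epsilon .\tag{2.2}$$
For regular solutions the limit equals $\iint\Psi_{yy}Y'\,d\mu$. The same holds over one period in the periodic case.

*Proof.* The path $t\mapsto Y_\epsilon(t,\cdot)$ is continuous, of bounded variation, and smooth in $x$. So the mollified identity is the ordinary chain rule. For a cutoff $0\le\zeta\le1$, integration by parts and Young's inequality give
$$\int f''(\zeta^4f)''\ge\tfrac12\int\zeta^4f''^2-C_\zeta\int_{\operatorname{supp}\zeta}f^2.\tag{2.3}$$
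The choice $\Psi=\frac12\zeta^4y^2$ therefore bounds $Y_\epsilon''$ in $L^2_{\rm loc}$. Hence $Y_\epsilon''\to Y''$ in $L^2_{\rm loc}$, and the remaining limits follow by dominated convergence. ∎

**Lemma 2.2.** For $b>0$ there is a random variable $N_T$, with all exponential moments, such that $L_T\le cN_T$ for every solution with mean $c\ge b$. For two solutions with the same noise, $D=w-\tilde w-(c-\tilde c)x$ satisfies
$$\|D_t\|_2^2\le\|D_0\|_2^2+2|c-\tilde c|(L_t+\tilde L_t).\tag{2.4}$$

*Proof.* Let $\sigma_1$ be the first time at which $\|z_t\|_\infty=b/2$. Put $Y=w-cx-Z$. Up to time $\sigma_1$ we have $Y'\le-c/2$, $\eta$-a.e. Apply (2.2) with $\Psi=y^2/2$ and let $s\downarrow0$. This gives $cL_{\sigma_1}\le\|w_0-cx\|_2^2\le c^2$.

Restart $z$ from zero at $\sigma_1$ and repeat. This defines stopping times $\sigma_k$ with positive i.i.d. increments, and $L_T\le cN_T$ with $N_T=\min\{k:\sigma_k\ge T\}$. We have $\mathbb P(N_T>k)\le e^{\lambda T}(\mathbb Ee^{-\lambda\sigma_1})^k$, and $\mathbb Ee^{-\lambda\sigma_1}\to0$ as $\lambda\to\infty$. This gives all exponential moments.

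Finally, (2.4) follows from (2.2) and $(u-\tilde u)\,d(\eta-\tilde\eta)\le0$. ∎

## 3. Probabilistic estimates

Fix a compact set $\mathcal K\subset\mathcal C$.

**Lemma 3.1.** There is $\kappa$ such that, for $u_0\in\mathcal K$, $\delta\in(0,1]$ and every Borel set $A$ of paths,
$$\mathbb P(u_{\delta+\cdot}\in A)\le e^{\kappa\delta^{-1/2}}\,\mathbb P_{\nu_c}(A)^{1/2}.\tag{3.1}$$
If $u_0$ vanishes on no interval, then every $\kappa>0$ works for all sufficiently small $\delta$.

*Proof.* We first prove Wang's Harnack inequality: for $y\in\mathcal C$ of mean $c$,
$$(P_\delta f(u_0))^2\le e^{|u_0-y|_H^2/2\delta}\,P_\delta f^2(y).\tag{3.2}$$
Let $X$ solve the penalized equation from $y$. Let $\tilde X$ solve it from $u_0$, with the extra drift $(X-\tilde X)/(\delta-t)$. Monotonicity gives $|X_t-\tilde X_t|_H\le(1-t/\delta)|u_0-y|_H$. So $X_\delta=\tilde X_\delta$, and the extra drift equals $\sqrt2\,g_t'$ with $\|g_t\|_2\le|u_0-y|_H/(\sqrt2\delta)$. Girsanov's theorem and Cauchy–Schwarz give (3.2) for the penalized semigroup. By (F2) and approximation, it holds for $P_\delta$ and bounded Borel $f$.

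Suppose now that $g\in H^1$ has mean $c$ and $g\ge a$. Let $S=\{e:\int e=0,\ \|e\|_\infty\le a,\ |e|_H\le b\}$. Then $\nu_c(g+S)\ge e^{-\|g'\|_2^2/2}\gamma_0(S)$. Take $f(y)=\mathbb P_y(A)$ and integrate (3.2) over $g+S$:
$$\mathbb P(u_{\delta+\cdot}\in A)^2\le\gamma_0(S)^{-1}\exp\Big(\frac{\|g'\|_2^2}2+\frac{(|g-u_0|_H+b)^2}{2\delta}\Big)\mathbb P_{\nu_c}(A).\tag{3.3}$$
Put $r=\delta^{1/4}$, $g=(1-r)\rho_r*u_0+rc$ and $a=b=rc$. Then $\|g'\|_2\le C/r$, $|g-u_0|_H\le Cr$ and $\gamma_0(S)\ge e^{-C/r^2}$. This proves (3.1).

Suppose that $\{u_0>0\}$ is dense, and fix $\epsilon>0$. Choose a continuous probability density $f_0$, with support in $\{u_0>0\}$, such that $|f_0-1|_H\le\epsilon^2$. Take
$$a=r/\epsilon,\qquad b=\epsilon r,\qquad g=\rho_r*(u_0-af_0)+a .$$
For small $r$ we have $g\ge a$. Continuity of $u_0$ gives $\|g'\|_2=o(1/r)$ and $|g-u_0|_H\le\epsilon r+o(r)$.

By compactness, the mean-zero functions with $\|e\|_\infty\le a/2$ can be partitioned into $N(\epsilon)$ Borel sets of $H$-diameter at most $\epsilon^2a=b$. If two independent samples $e_1,e_2$ of $\gamma_0$ fall in the same set, then $(e_1-e_2)/\sqrt2\in S$. Hence $\gamma_0(S)\ge N(\epsilon)^{-2}e^{-C\epsilon^2/r^2}$. So the factor in (3.3) is at most $e^{C\epsilon^2/r^2}$ for small $r$. ∎

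**Lemma 3.2.** For $\phi\in L^2(0,1)$, the variables
$$\Lambda=\sup_{0<t\le T\vee1}t^{1/4}\|u_t\|_{C^{1/10}},\qquad \Lambda_\phi=\sup_{0\le s<t\le1}\frac{|\langle w_t-w_s,\phi\rangle|}{(t-s)^{3/8}\,t^{-1/8}}$$
are finite, and their laws are tight over $u_0\in\mathcal K$. If $u_0$ vanishes on no interval, then $\langle w_t-w_0,\phi\rangle=o(t^{1/4})$ almost surely.

*Proof.* Work first under $\mathbb P_{\nu_c}$. Since $\nu_c\le C\gamma_c$, the increment $u_t(x)-u_t(y)$ is $C|x-y|^{1/2}$-sub-Gaussian. For $\ell=|t-s|^{1/4}\le 1$ write
$$u_t-u_s=(u_t-\rho_\ell*u_t)-(u_s-\rho_\ell*u_s)+\rho_\ell'*(w_t-w_s).$$
By (F3), this is pointwise $C|t-s|^{1/8}$-sub-Gaussian. By chaining, both
$$\sup_{t\le T\vee1}\|u_t\|_{C^{1/10}}\qquad\text{and}\qquad\sup_{0\le s<t\le3\delta}\frac{|\langle w_t-w_s,\phi\rangle|}{(t-s)^{3/8}\delta^{1/8}}$$
are $C$-sub-Gaussian, uniformly in $\delta$.

By (3.1), either functional of $u_{\delta+\cdot}$ exceeds $\lambda\delta^{-1/4}$ with probability at most $2\exp((\kappa-\lambda^2/C)\delta^{-1/2})$. The sum over dyadic $\delta\le1$ tends to $0$ as $\lambda\to\infty$. This controls $\Lambda$, and it controls the quotients in $\Lambda_\phi$ with $s\ge t/2$. For $s<t/2$, add the increments over dyadic intervals.

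If $u_0$ vanishes on no interval, then $\kappa$, and hence $\lambda$, may be taken arbitrarily small. Borel–Cantelli gives the last assertion. ∎

**Lemma 3.3 (solutions of small mass).** There is an absolute constant $C$ with the following property. For $m\in(0,1]$ and $\lambda\ge1$, with $\mathbb P_{\nu_m}$-probability at least $1-Ce^{-\lambda/m^2}$,
$$L_{m^4}\le C\lambda m,\qquad\int_0^{m^4}\|u_t\|_4^4\,dt\le C\lambda m^4 .$$

*Proof.* Put $\tau=m^4$.

*First bound.* We use the penalized equation, with $L_\tau=\varepsilon^{-1}\int_0^\tau\!\int u^-$. For $0<b\le1$,
$$e^{-C/b^2}\le\mathcal Z_\varepsilon(b)\le1,\qquad(\log\mathcal Z_\varepsilon)'(b)=\int\varepsilon^{-1}\|y^-\|_1\,d\nu_b^\varepsilon .$$
By the mean value theorem, this derivative is at most $Cm^{-3}$ for some $b\in[m/4,m/2]$. The stationary penalized solution with that mean has $\mathbb EL_\tau\le Cm$.

Moreover, uniformly for $b'\in[m/4,m]$,
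$$\nu_{b'}^\varepsilon(\|y\|_1>3m)\le e^{C/m^2-m^2/2\varepsilon}\to0\qquad(\varepsilon\to0).\tag{3.4}$$
So for small $\varepsilon$ there is a deterministic datum $\hat y$, of mean $b$ and with $\|\hat y\|_1\le3m$, whose solution satisfies $\hat L_\tau\le Cm$ on a set $A$ of noises of probability at least $1/2$.

Let $\hat u$ start from $\hat y$ with a noise $\dot W\in A$. Let $u$ start from any $y$ of mean $m$ with $\|y\|_1\le3m$, with noise $\dot W+g$, where $\|g\|_{L^2_{t,x}}^2\le2\lambda/m^2$. The energy inequality for $D=w-\hat w-(m-b)x$ gives, for $t\le\tau$,
$$\tfrac12\|D_t\|_2^2+\tfrac m2L_t\le\tfrac12\|D_0\|_2^2+m\hat L_\tau+\sqrt{2\tau}\,\|g\|_{L^2_{t,x}}\sup_{s\le\tau}\|D_s\|_2 .$$
Thus $mL_\tau\le C(m^2+\tau\|g\|_{L^2_{t,x}}^2)\le C\lambda m^2$. By Borell's inequality, the noises of this form have probability at least $1-e^{-\lambda/m^2}$. Integrate over $y$ with law $\nu_m^\varepsilon$ and let $\varepsilon\to0$, using (3.4) and (F2).

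*Second bound.* Apply Borell's inequality to $\{\|B\|_\infty\le m\}$, and recall that $\gamma_m(y\ge0)\ge e^{-C/m^2}$. Outside a set of $\nu_m$-measure $e^{-2\lambda/m^2}$, we can write $y=f+e$ with
$$\textstyle\int f=0,\qquad\|f'\|_2\le C\sqrt\lambda/m,\qquad\|e\|_\infty\le3m .$$
Since $y\ge0$, we have $\|f\|_1\le4m$. Since $f$ has a zero, $\|f\|_\infty^{3/2}\le\frac32\|f\|_1^{1/2}\|f'\|_2$. Hence $\|f\|_4^4\le\frac94\|f\|_1^2\|f'\|_2^2$, and so $\|y\|_4^4\le C_0\lambda$.

This holds for every $\lambda\ge1$. Therefore $\int\exp(\|y\|_4^4/(C_0m^2))\,d\nu_m\le2e^{1/m^2}$. Jensen's inequality in time and Markov's inequality finish the proof. ∎

## 4. The transport estimate

Let $\mathcal D$ be the countable set of functions $|I|^{-1}1_I$, where $I\subset[0,1]$ is a dyadic interval.

**Proposition 4.1.** Almost surely there are $t_0\in(0,1]$ and a bounded nondecreasing function $\omega$, with $\omega(0+)=0$, such that
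$$\max\{w_t(x)-w_s(y),\,w_s(x)-w_t(y)\}\le C\Big(\frac1{y-x}\int_s^t\|u_r\|_\infty^3dr\Big)^{1/3}+(t-s)^{1/4}\,\omega\Big(\frac{t-s}t\Big)\tag{4.1}$$
whenever $0\le s<t\le t_0$ and $y-x\ge10(t-s)^{1/4}$. The constant $C$ is absolute, $t_0$ does not depend on $u_0$, and $\omega$ depends only on upper bounds for the $\Lambda_\phi$, $\phi\in\mathcal D$.

*Proof.* **Step 1: reference solutions.** For dyadic $\ell\le1$, consider all boxes $[s_0,s_0+\ell^4]\times[a,b]$ with $s_0\in\frac12\ell^4\mathbb Z\cap[0,1]$ and $a<b$ in $\ell\mathbb Z\cap[0,1]$. There are at most $C\ell^{-6}$ of them. Put $R=b-a$.

On each box, let $(\tilde u,\tilde\eta)$ be the stationary solution of (1.1) with Neumann conditions at $a,b$ and total mass $\ell R^{1/2}$, driven by the restriction of $\dot W$. Its initial value is sampled independently of $W$, on an enlarged probability space.

Equation (1.1) is invariant under $u\mapsto R^{1/2}u(t/R^4,x/R)$, and this scaling multiplies the reflection mass by $R^{7/2}$. Apply Lemma 3.3 with $m=\ell/R$ and $\lambda=R^{-1/4}$. Put $\tilde w=\int_a^x\tilde u$ and $\varrho_0=C\ell R^{1/4}$. Then
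$$0\le\tilde w\le\varrho_0,\qquad\tilde\eta(\text{box})\le\varrho_0R^2,\qquad\iint\tilde u^4\le\varrho_0^4R,\tag{4.2}$$
except with probability $C\exp(-R^{7/4}\ell^{-2})\le C\exp(-\ell^{-1/4})$. By Borel–Cantelli, (4.2) holds for all boxes with $\ell\le\ell_0$, where $\ell_0\in(0,1]$ is random. Set $t_0=\ell_0^4/32$.

**Step 2: one box.** Let $[s,t]$, with $s>0$, lie in the time interval of such a box. Put $A=\int_s^t\|u_r\|_\infty^3dr$ and $\varrho=\varrho_0+(A/R)^{1/3}$. We claim that
$$w\le k\ \text{ on }\ (\{s\}\times[a,b])\cup([s,t]\times\{a\})\quad\Longrightarrow\quad\sup_{r\in[s,t]}w_r\big(\tfrac{a+b}2\big)\le k+C\varrho.\tag{4.3}$$

The noise cancels in $Y=w-\tilde w-k$. So $(Y,\eta-\tilde\eta)$ is a regular solution of (E) on $[s,t]\times(a,b)$. Divide lengths by $R$, times by $R^4$, primitives by $\varrho$, and reflection masses by $\varrho R^2$. We may then assume that $[a,b]=[0,1]$ and that $t-s$, $A$, $\tilde w$, $\tilde\eta(\text{box})$ and $\iint\tilde u^4$ are all at most $1$.

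Take $\Psi=\zeta(x)\Phi(y)$ with smooth $\zeta$ and $\Phi$, where

- $\zeta$ is nonincreasing, equals $1$ on $[0,\frac34]$, and vanishes near $1$;
- $\Phi$ is convex, vanishes on $(-\infty,1]$, and has $\Phi'=1$ on $[2,\infty)$.

Since $Y\le0$ at $x=0$, Lemma 2.1 applies. The measure terms are
$$\iint\big(\zeta'\Phi'+\zeta\Phi''\,(u-\tilde u)\big)\,d(\eta-\tilde\eta)\le C\tilde\eta(\text{box})\le C.$$
Put $p=Y'=u-\tilde u$. Integration by parts gives
$$-\int Y''F''=\int\Big(p\,[\zeta''\Phi'(Y)]'+p^2[\zeta'\Phi''(Y)]'+\tfrac13p^3[\zeta\Phi'''(Y)]'-\zeta\Phi''(Y)p'^2\Big).$$
This is at most $C\int(1+|p|+p^41_{\{1\le Y\le2\}})$. On $\{1\le Y\le2\}$ we have $1\le w-k\le3$. Since $w'=u\ge0$,
$$\int u^41_{\{1\le w-k\le3\}}\le2\|u\|_\infty^3 .$$
Hence $-\int Y''F''\le C(1+\|u\|_\infty^3+\|\tilde u\|_4^4)$.

As $\Phi(Y_s)=0$, we obtain $\int\zeta\Phi(Y_r)\le C$ for $r\in[s,t]$. On $[\frac12,\frac34]$ we have $\Phi(Y_r)\ge w_r(\frac12)-k-3$. This proves (4.3).

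**Step 3: iteration.** By continuity of $w$ we may assume $s>0$. The values of $w$ at integers do not depend on time, so (4.1) is trivial if $[x,y]$ contains an integer. By reflection, it suffices to bound $w_t(x)-w_s(y)$ for $0<x<y<1$.

Let $\tau=t-s$, and choose a dyadic $\ell$ with $2\tau\le\ell^4<32\tau$. Then $[s,t]$ lies in one of the time intervals of Step 1. Let $b$ be the largest point of $\ell\mathbb Z$ with $b\le y$. For a dyadic $h\in[\ell,1]$, put
$$a_0=\max\{0,\,h(\lfloor b/h\rfloor-1)\}.$$
As long as $a_j<x$, let $a_{j+1}$ be the largest point of $\ell\mathbb Z$ not exceeding $(a_j+b)/2$. Put
$$R_j=b-a_j,\qquad k_j=\max\Big\{w_s(b),\sup_{r\in[s,t]}w_r(a_j)\Big\}.$$

We have $R_0\le2h$. While $a_j<x$, we have $R_j\ge\max\{2\ell,(y-x)/2\}$ and $R_{j+1}\le\frac23R_j$. By (4.3),
$$k_{j+1}\le k_j+C\ell R_j^{1/4}+C(A/R_j)^{1/3}.$$
Summing the two geometric series gives
$$w_t(x)\le k_0+C\tau^{1/4}h^{1/4}+C\big(A/(y-x)\big)^{1/3}.$$

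If $a_0=0$, which is the case when $h=1$, then $k_0=w_s(b)\le w_s(y)$. Otherwise let $\phi\in\mathcal D$ correspond to $[a_0,a_0+h]\subset[0,b]$. For $r\in[s,t]$, monotonicity of $w$ gives
$$w_r(a_0)\le\langle w_r,\phi\rangle\le w_s(y)+\Lambda_\phi\,\tau^{1/4}(\tau/t)^{1/8}.$$
Let $\Lambda^{(h)}$ be the maximum of $\Lambda_\phi$ over dyadic intervals of length $h$. Then (4.1) holds with
$$\omega(\xi)=\min\Big\{C,\ \inf_{h\text{ dyadic},\ 3\xi^{1/4}\le h\le 1}\big(Ch^{1/4}+\Lambda^{(h)}\xi^{1/8}\big)\Big\}.\qquad∎$$

## 5. Deterministic regularity

Let $Q_r=(-r^4,0]\times(-r,r)$. We use the classical interior estimate: if $\partial_tV+V''''=0$ in $Q_1$, then each derivative of $V$ is bounded on $Q_{1/2}$ by $C\|V\|_{L^2(Q_1)}$.

### An $\varepsilon$-regularity lemma

**Lemma 5.1.** For every $K$ there is $\varepsilon>0$ with the following property. Let $(V,\eta)$ be a regular solution of (E) on $Q_3$ with $\eta\ge0$. Suppose that
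$$|V'|\le K,\qquad\eta(Q_3)\le K,\qquad|V|\le\varepsilon,\qquad V'\le-1\quad\eta\text{-a.e.}$$
Then $\eta(Q_1)=0$.

*Proof.* First consider a regular solution on $Q_1$ with $\eta\ge0$, $|V'|\le K+1$, and $V'\le-\frac12$ $\eta$-a.e. Put $a=\|V\|_{L^2(Q_1)}$ and $e=\eta(Q_1)$.

For $|x|\le\frac12$ and $\epsilon<\frac12$, both the time average and the total variation of $V_\epsilon(\cdot,x)$ are at most $C_\epsilon(a+e)$. Also $|V-V_\epsilon|\le(K+1)\epsilon$. Hence $\sup_{Q_{1/2}}|V|\le\varpi(a+e)$, for a nondecreasing function $\varpi$ that depends only on $K$ and has $\varpi(0+)=0$. Use (2.2) and (2.3) with $\Psi=\frac12\zeta(t,x)^4y^2$ to get
$$\eta(Q_{1/4})\le Ca^2+Ce\,\varpi(a+e).\tag{5.1}$$

The fundamental solution $\mathcal G$ of $\partial_t+\partial_x^4$ satisfies $\|\mathcal G_t'\|_2=Ct^{-3/8}$. So $U=-\mathcal G'*(1_{Q_1}\eta)$ has $\|U\|_{L^2(Q_1)}\le Ce$, and $V-U$ solves the homogeneous equation. Let $l(x)$ be the affine Taylor polynomial of $(V-U)(0,\cdot)$ at $0$. Then $|l'|\le C(a+e)$.

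For $\theta\le\frac14$ put $V_1(t,x)=\theta^{-1}(V-l)(\theta^4t,\theta x)$. The corresponding quantities satisfy
$$a_1\le C\theta a+C\theta^{-7/2}e,\qquad e_1\le C\theta^{-3}\big(a^2+e\,\varpi(a+e)\big).$$
Choose $\theta$ with $C\theta\le\frac14$, and then $\Gamma\ge 1$ with $C\theta^{-7/2}\le\Gamma/4$. If $X=a+\Gamma e$ is small enough, then $X_1=a_1+\Gamma e_1\le X/2$.

Now take $V$ as in the statement. The argument for (5.1) gives $\eta(Q_2)\le C(\varepsilon^2+K\varepsilon)$. So $X$ is small on $P+Q_1$ for every $P\in Q_1$. Iterate the step above around $P$. For small $\varepsilon$, the subtracted slopes have total size at most $CX\le\frac12$, so its hypotheses persist. The rescaled remainders tend to $0$ in $L^2(Q_1)$.

If $V'$ is continuous at $P$, it follows that $V'(P)$ is the sum of the slopes, so $V'(P)\ge-\frac12$. The set of such points has both full and zero $\eta$-measure in $Q_1$. ∎

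### Limit solutions

Let $J=(-\infty,0]$ or $J=[-1,0]$. Consider regular solutions $(v_n,\eta_n)$ of (E), on strips exhausting $J\times\mathbb R$, such that for some $\epsilon_n\to0$
$$\eta_n\ge0,\qquad-\epsilon_n\le v_n'\le K,\qquad v_n'\le\epsilon_n\quad\eta_n\text{-a.e.}$$
If $v_n\to v$ locally uniformly, we call $v$ a *limit solution*. We write $p=v'\in[0,K]$. Let $J_+$ be the relatively open set of times at which $v_t$ is not constant.

**Lemma 5.2.** The measures $\eta_n$ are uniformly bounded on compact subsets of $J_+\times\mathbb R$. For $[s,t]$ in the interior of $J_+$, the following hold.

**(i)** $v''\in L^2_{\rm loc}$. If $\Psi(x,y)$ is as in Lemma 2.1 and $\Psi_{xy}\le0$, then
$$\Big[\int\Psi(x,v)\,dx\Big]_s^t\le-\iint v''\,[\Psi_y(x,v)]'' .$$

**(ii)** Let $\chi>0$ be smooth and bounded, with $|\chi^{(k)}|\le C_k\chi$ for all $k$. Then, with $C$ depending only on the $C_k$,
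$$\|\chi p_t\|_2^2+\int_s^t\|(\chi p_r)''\|_2^2\,dr\le e^{C(t-s)}\|\chi p_s\|_2^2 .$$

*Proof.* Let $t_1\in J_+$. Take an arbitrarily large interval $[a,b]$ with $v_{t_1}(a)<v_{t_1}(b)$. Choose an affine $l$ with $l'>0$ and $v_{t_1}(a)<l<v_{t_1}(b)$ on $[a-1,b+1]$. Let $\zeta$ be a cutoff that rises on $[a-1,a]$, equals $1$ on $[a,b]$, and falls on $[b,b+1]$.

For times near $t_1$ and large $n$, we have $\zeta'\,(v_n-l)\le0$, and $v_n'-l'\le-l'/2$ $\eta_n$-a.e. So (2.2) and (2.3), with $\Psi=\frac12\zeta^4(y-l)^2$, bound both $\iint\zeta^4d\eta_n$ and $\iint\zeta^4v_n''^2$.

Pass to a subsequence. In the interior of $J_+\times\mathbb R$ we then have $\eta_n\to\eta$ vaguely and $v_n''\rightharpoonup v''$ in $L^2_{\rm loc}$. By interpolation, $v_n'\to v'$ in $L^2_{\rm loc}$. The pair $(v,\eta)$ solves (E).

For a space-time test function $\varphi\ge0$, put
$$\mathcal A(v,\eta)=\iint\big(v''(\varphi v)''-\tfrac12v^2\partial_t\varphi\big)-\iint\varphi'v\,d\eta .$$
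By (2.2), $\mathcal A(v_n,\eta_n)=\iint\varphi v_n'\,d\eta_n\to0$. Lower semicontinuity gives $\mathcal A(v,\eta)\le0$. By (2.2) again, $\mathcal A(v,\eta)=\lim\iint\varphi p_\epsilon\,d\eta_\epsilon\ge0$. We have thus proved the contact condition
$$\lim_{\epsilon\to0}\iint\varphi\,p_\epsilon\,d\eta_\epsilon=0.\tag{5.2}$$
Together with (2.2), this gives (i).

For (ii), we may assume that $\chi$ decays exponentially: replace it by $\chi/\cosh(\kappa x)$ and let $\kappa\downarrow0$ at the end. By (E), the function $\rho*\eta((s,t]\times\cdot)$ has a bounded second derivative. So $\eta$ grows at most quadratically in $x$, and (5.2) extends to $\varphi=\chi^21_{[s,t]}$.

For small $\delta>0$ let
$$f=\chi p_\epsilon,\qquad g=(1-\delta^2\partial_x^2)^{-1}f=\tfrac1{2\delta}e^{-|\cdot|/\delta}*f,\qquad E=\langle f,g\rangle\ge\|g\|_2^2 .$$
Then
$$dE=-2\langle\chi p_\epsilon'''',g\rangle\,dt-2\int(\chi g)''\,d\eta_\epsilon .$$
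Since $f\ge0$, we have $|g'|\le g/\delta$. Hence, for small $\delta$,
$$(\chi g)''=\chi''g+2\chi'g'+\delta^{-2}\chi(g-f)\ge-\delta^{-2}\chi^2p_\epsilon .$$
By (5.2), the measure term contributes at most $o(1)$ as $\epsilon\to0$.

Next, $\chi p_\epsilon''''=f''''+\sum_{k\le3}\partial_x^k(a_kf)$, where the $a_k$ are bounded with bounded derivatives. Since $f=g-\delta^2g''$, we have $\langle f'''',g\rangle\ge\|g''\|_2^2$. Also, integrating by parts once when $k=3$,
$$|\langle a_kf,g^{(k)}\rangle|\le C\big(\|g\|_{H^1}+\delta^2\|g''\|_2\big)\|g\|_{H^2}.$$
So $2\langle\chi p_\epsilon'''',g\rangle\ge\|g''\|_2^2-CE$, uniformly for small $\delta$. Apply Gronwall's lemma, let $\epsilon\to0$, and then let $\delta\to0$. ∎

**Corollary 5.3.** If $J=[-1,0]$ and $v_{-1}$ is constant, then $p\equiv0$.

*Proof.* Otherwise let $t_*$ be the left endpoint of a component of $J_+$. Then $v_{t_*}$ is constant. With $\chi=1/\cosh$, we get $\|\chi p_s\|_2^2\le K\int\chi^2p_s\to0$ as $s\downarrow t_*$. By Lemma 5.2(ii), $p$ vanishes in the interior of that component, a contradiction. ∎

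### A Liouville theorem

**Proposition 5.4.** Let $v$ be a limit solution on $(-\infty,0]\times\mathbb R$. Suppose that
$$\max\{v_t(x)-v_s(y),\,v_s(x)-v_t(y)\}\le K\Big(\frac{t-s}{y-x}\Big)^{1/3}\tag{5.3}$$
whenever $s<t$ and $y-x\ge10(t-s)^{1/4}$. Then $v(t,x)=a+bx$ for some constants $a,b$.

*Proof.* By (5.3) and $0\le p\le K$, we have $|v_t-v_s|\le C|t-s|^{1/4}$. Also by (5.3), the limits $m_\pm=v_t(\pm\infty)\in[-\infty,\infty]$ do not depend on $t$. If $m_-=m_+$ there is nothing to prove. Otherwise $J_+=J$.

Let $\beta=1/\cosh$ and $\alpha(x)=\beta(v_{-3}(x))$. Let $\|\cdot\|_\alpha$ be the norm of $L^2(\alpha\,dx)$. If $|k-v_{-3}(x)|\le C$, then $\beta(k)\asymp\alpha(x)$ and $|\beta'(k)|+|\beta''(k)|\le C\alpha(x)$. We will show that
$$\int_{-2}^0\|\partial_tv\|_\alpha^2\,dt\le C(K).\tag{5.4}$$

**Step 1: spatial derivatives.** The weight $\chi=\rho*\alpha^{1/4}$ is comparable to $\alpha^{1/4}$ and is admissible in Lemma 5.2(ii). The substitution $k=v_{-3}(x)$ gives $\|\chi p_{-3}\|_2^2\le CK\int\beta^{1/2}dk$. Apply Lemma 5.2(ii), and then (2.1) to $\chi p$. This yields
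$$\int_{-3}^0\big(\|p_t\|_\alpha^2+\|h_t\|_\alpha^2\big)dt\le C(K),\qquad h=|p'|+p'^2+|p''|.\tag{5.5}$$

**Step 2: a variational inequality.** Let $G'=\beta$ and $\mathsf B(a,b)=\int_b^a(G(k)-G(b))\,dk$. We claim that, for almost every $s\in(-3,0)$ and all $t\in(s,0)$,
$$C^{-1}\|v_t-v_s\|_\alpha^2\le\int\mathsf B(v_t,v_s)\,dx\le-\int_s^t\!\!\int v_r''\,[G(v_r)-G(v_s)]''\,dx\,dr.\tag{5.6}$$
The first inequality follows from $\beta\asymp\alpha$.

For the second, take $\vartheta^\epsilon\in C_c^\infty(m_-,m_+)$ with values in $[0,1]$, equal to $1$ on any given compact subset once $\epsilon$ is small. We require $|(\vartheta^\epsilon)'|\le C/\epsilon$ within distance $\epsilon$ of a finite endpoint, and $|(\vartheta^\epsilon)'|\le C$ elsewhere. Define $G^\epsilon$ and $\mathsf B^\epsilon$ using $\beta\vartheta^\epsilon$ in place of $\beta$.

The function $\Psi(x,y)=\mathsf B^\epsilon(y,v_s(x))$ has $\Psi_{xy}\le0$. Because $m_\pm$ do not depend on time, Dini's theorem shows that $\Psi$ vanishes near the graph of $v$ for large $|x|$. Lemma 5.2(i), applied after mollifying $v_s$, gives the second inequality for $G^\epsilon$ and $\mathsf B^\epsilon$.

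To let $\epsilon\to0$, use Fatou's lemma on the left. On the right, write
$$[G^\epsilon(v)]''=\vartheta^\epsilon(v)\,[G(v)]''+\beta(v)(\vartheta^\epsilon)'(v)\,p^2 .$$
We have $p=p'=0$ almost everywhere on $\{v=m_\pm\}$. So dominated convergence handles everything except the last term near a finite endpoint, say $m_+$. There $\alpha\asymp\beta(m_+)$. Apply (2.1) to $m_+-v$ on the half-line $\{v>m_+-\epsilon\}$:
$$\epsilon^{-2}\int_{\{v>m_+-\epsilon\}}p^4\le C\int_{\{v>m_+-\epsilon\}}p'^2\longrightarrow0 .$$
Hence $[G^\epsilon(v)]''\to[G(v)]''$ in $L^2(\alpha^{-1}dx)$ for almost every time, and also in $L^2(\alpha^{-1}dx\,dt)$ by (5.5). This proves (5.6).

**Step 3: time differences.** Put $d=v_r-v_s$, so that $G(v_r)-G(v_s)=qd$ with $q=\int_0^1\beta(v_s+\lambda d)\,d\lambda$. Then
$$|q-\beta(v_r)|+|q-\beta(v_s)|\le C\alpha|d|,\qquad|q'|\le C\alpha,\qquad|q''|\le C\alpha(1+|v_r''|+|v_s''|).$$
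By (5.5) and (5.6), $\|d\|_\alpha<\infty$. So we may integrate by parts:
$$-\int v_r''(qd)''=-\int q\,v_r''d''+\int d\,(q''v_r''+2q'v_r''').$$
Use $-v_r''d''\le\frac12(v_s''^2-v_r''^2)$, and put $\mathcal E(s)=\frac12\int\beta(v_s)v_s''^2$. Then (5.6) gives
$$C^{-1}\|v_{s+\tau}-v_s\|_\alpha^2\le\int_0^\tau\Big(\mathcal E(s)-\mathcal E(s+\sigma)+C\|v_{s+\sigma}-v_s\|_\alpha\big(\|h_s\|_\alpha+\|h_{s+\sigma}\|_\alpha\big)\Big)d\sigma.\tag{5.7}$$

Fix a small $\tau_0>0$ and let $\psi(s)=(s+3)1_{(-3,-\tau_0)}(s)$. For $\tau<\tau_0$ put
$$\Delta(\tau)^2=\sup_{0\le\sigma\le\tau}\int\psi(s)\|v_{s+\sigma}-v_s\|_\alpha^2\,ds .$$
This is finite by (5.5) and (5.6). Since $\psi(s)-\psi(s-\sigma)\le\sigma$ and $\mathcal E\ge0$,
$$\int\psi(s)\big(\mathcal E(s)-\mathcal E(s+\sigma)\big)ds\le\sigma\int_{-3}^0\mathcal E\le C\sigma .$$
Integrating (5.7) against $\psi$ now gives $\Delta(\tau)^2\le C\tau^2+C\tau\Delta(\tau)$. So $\Delta(\tau)\le C\tau$. Letting $\tau\to0$ and then $\tau_0\to0$ proves (5.4).

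**Step 4: scaling.** The function $N^{-1}v(N^4t,Nx)$ satisfies the same hypotheses with the same $K$. For this function, (5.4) reads
$$\int_{-2N^4}^0\int\beta\big(N^{-1}v(-3N^4,x)\big)\,|\partial_tv|^2\,dx\,dt\le C/N .$$
As $N\to\infty$ the weight stays bounded below on compact sets. So $\partial_tv=0$. The rescaled form of (5.5) then gives $\int\beta(v/N)\,p''^2\le CN^{-3}$. Thus $p$ is affine and bounded, hence constant. ∎

## 6. Proof of parts (a) and (b)

**Proposition 6.1.** Consider countably many solutions with the same noise and with data in a compact subset of $\mathcal C$. Fix an outcome outside a null set. Let $\mathcal U$ be any subfamily on which $\Lambda$ and each $\Lambda_\phi$, $\phi\in\mathcal D$, are bounded. Then
$$\lim_{t\downarrow0}\ \sup_{u\in\mathcal U}\|u_t-u_0\|_\infty=0 .$$

*Proof.* All members of $\mathcal U$ satisfy (4.1) with the same $t_0$ and $\omega$.

Call a sequence $u^n\in\mathcal U$, $P_n=(t_n,x_n)$ with $0<t_n\to0$ *admissible* if, for some $\delta,K>0$,
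$$M_n:=u^n(P_n)\ge\delta,\qquad\|u^n_t\|_\infty\le KM_n\quad\text{for }t\in[t_n/2,t_n].$$
Put $Y^n=w^n-Z$. The blow-up at scales $r_n\le t_n^{1/4}$ is
$$v_n(t,x)=\frac{Y^n(t_n+r_n^4t,\,x_n+r_nx)-Y^n(P_n)}{M_nr_n},\qquad t\le0 .$$
It solves (E) with a rescaled measure $\eta_n$. Recall that $z$ is continuous with $z_0=0$, and that $Z$ is $\frac13$-Hölder in time. So the contribution of $Z$ tends to zero, uniformly in $v_n'$ and locally uniformly in $v_n$. In particular $v_n'(0,0)\to1$.

**Step 1: no reflection near $P_n$.** For an admissible sequence, let $\ell_n$ be the largest $\ell\le(t_n/2)^{1/4}$ with $\eta^n(P_n+Q_\ell)=0$. It is positive because $u^n(P_n)>0$. We claim that $\liminf\ell_nt_n^{-1/4}>0$.

If not, pass to a subsequence with $\ell_nt_n^{-1/4}\to0$, and blow up with $r_n=\ell_n$. By (4.1) and Arzelà–Ascoli, a further subsequence converges to a limit solution $v$ on $(-\infty,0]\times\mathbb R$. On compact sets of rescaled times, the argument of $\omega$ in (4.1) tends to zero. So $v$ satisfies (5.3), and Proposition 5.4 gives $v=bx$.

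Since $\eta_n(Q_1)=0$, the interior estimate gives $b=\lim v_n'(0,0)=1$. By Lemma 5.2, $\eta_n(Q_6)$ is bounded. Hence, for large $n$, Lemma 5.1 applies to $V(t,x)=v_n(16t,2x)-2x$. It gives $\eta_n(Q_2)=0$, which contradicts the maximality of $\ell_n$.

The claim and the interior estimate have the following consequence.

$(\ast)$ *If the blow-ups of an admissible sequence at scales $r_n=t_n^{1/4}$ converge locally uniformly to $v$, then $v'(0,0)=1$.*

**Step 2: boundedness.** Suppose that $\|u^n_{T_n}\|_\infty\to\infty$ for some $u^n\in\mathcal U$ and $T_n\le t_0$. The bound on $\Lambda$ forces $T_n\to0$. It also shows that $t^{3/10}\|u_t^n\|_\infty$ attains its maximum over $(0,T_n]$ at some time $t_n$. Let $x_n$ maximize $u^n_{t_n}$.

Then $M_n\to\infty$, and $\|u_t^n\|_\infty\le M_n(t_n/t)^{3/10}$ for $t\le t_n$. So the sequence is admissible, and $\int_0^{t_n}\|u^n_t\|_\infty^3dt\le10M_n^3t_n$. Let $r_n=t_n^{1/4}$. Apply (4.1) with $s=0$ and $y-x=Rr_n$, where $R\ge10$:
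$$\sup_{t\le t_n}\frac{\|w_t^n-w_0^n\|_\infty}{M_nr_n}\le\frac{R\|u^n_0\|_\infty+C}{M_n}+CR^{-1/3}.$$
Let $n\to\infty$ and then $R\to\infty$. Since the $u_0^n$ are uniformly bounded, $v_n\to0$ locally uniformly. This contradicts $(\ast)$.

So $\mathcal U$ is uniformly bounded on $[0,t_0]\times\mathbb R$. By (4.1), uniformly on $\mathcal U$,
$$\|w_t-w_s\|_\infty\le C|t-s|^{1/4},\qquad s,t\in[0,t_0].\tag{6.1}$$

**Step 3: continuity.** If the proposition fails, there are $\delta>0$, $u^n\in\mathcal U$ and $P_n\to(0,x_0)$ such that $u^n_0\to u_0$ in $\mathcal C$ and $|u^n(P_n)-u_0(x_0)|\ge\delta$.

*Case $u_0(x_0)=0$.* The sequence is admissible by Step 2. By (6.1), a subsequence of its blow-ups at scales $t_n^{1/4}$ converges to a limit solution $v$ on $[-1,0]\times\mathbb R$. Since $u_0(x_0)=0$, the function $v_{-1}$ is constant. Corollary 5.3 then contradicts $(\ast)$.

*Case $u_0(x_0)=2k>0$.* Put $V^n=w^n-Z-\mathcal G_t*w_0^n$, and extend $V^n$ and $\eta^n$ by zero to $t\le0$. By Lemma 2.2 and Step 2, this is a regular solution of (E) across $t=0$. For $t>0$,
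$$(V^n)'=u^n-z-\mathcal G_t*u_0^n .$$
As $t\to0$, we have $z+\mathcal G_t*u^n_0-u^n_0\to0$ uniformly in $x$ and $n$. So there is $r>0$ such that, for large $n$, $(V^n)'\le-k$ holds $\eta^n$-a.e. on $\{t\le r^4,\ |x-x_0|\le3r\}$.

For $0<t_1<\min(r^4,t_0)$, consider $(kr)^{-1}V^n(t_1+r^4t,\,x_0+rx)$ on $Q_3$. Its derivative and reflection mass are bounded independently of $n$ and $t_1$. By (6.1), its supremum is $O(t_1^{1/4})$. For small $t_1$, Lemma 5.1 shows that $\eta^n$ vanishes on a fixed neighbourhood of $(0,x_0)$.

By the interior estimate, the $(V^n)'$ are equicontinuous near $(0,x_0)$. They vanish for $t<0$, so $(V^n)'(P_n)\to0$. Hence $u^n(P_n)\to u_0(x_0)$, a contradiction. ∎

**Proof of (a).** By Lemma 3.2, Proposition 6.1 applies to $\mathcal U=\{u\}$. The moment bound is Lemma 2.2. ∎

**Proof of (b).** Fix $\epsilon>0$. By Lemma 3.2 there are constants $\lambda$ and $\lambda_\phi$ such that, for each $n$, the event
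$$\Omega_n=\{\Lambda(u^n)\le\lambda,\ \ \Lambda_\phi(u^n)\le\lambda_\phi\text{ for all }\phi\in\mathcal D\}$$
has probability at least $1-\epsilon$. It suffices to prove convergence, for almost every outcome, along those $n$ for which $\Omega_n$ occurs.

By Lemma 2.2, $\sup_{t\le T}\|w^n_t-w_t\|_2\to0$. With the bound on $\Lambda$, this gives $u^n\to u$ uniformly on $[\delta,T]\times[0,1]$ for every $\delta>0$. Proposition 6.1 extends the convergence to $[0,T]\times[0,1]$.

The masses of the $\eta^n$ are bounded by Lemma 2.2. Let $\eta^*$ be a weak limit point. Then $u\,d\eta^*=0$. By (1.2), $\eta^*-\eta$ annihilates $\psi(t)f(x)$ whenever $\psi,f$ are continuous and $\int_0^1f=0$. So $\eta^*-\eta=\xi(dt)\,dx$ for a signed measure $\xi$. Integrating $\psi(t)u(t,x)$ against it gives $c\int\psi\,d\xi=0$. Hence $\eta^*=\eta$. This last argument is that of [DZ, Lemma 4.2]. ∎

## 7. Proof of part (c)

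**Upper bounds.** Choose a nondegenerate compact interval $I\subset(0,1)$ on which $u_0>0$. Choose a smooth $\phi$ with $\phi(0)=\phi(1)=0$ and $\phi'=1$ outside $I$. By (a), $\eta((0,t]\times I)=0$ for small $t$. So (1.2), with $s=0$ and $h'=-\phi$, gives
$$L_t=\langle w_t-w_0,\phi\rangle+O(t^{1/3}).$$
The error consists of a drift of order $t$ and a Brownian motion. By Lemma 3.2, $L_t=O(t^{1/4})$ in all cases, and $L_t=o(t^{1/4})$ if $u_0$ vanishes on no interval.

**Lower bound.** Let $I\subset(0,1)$ be a nondegenerate compact interval in the interior of $\{u_0=0\}$. Split it into $N$ equal intervals $I_i$. Under $\gamma_c$,
$$\int_I|y|\ge\sum_{i=1}^N\inf_{a\in\mathbb R}\int_{I_i}|B-a|=(|I|/N)^{3/2}\sum_{i=1}^N\xi_i ,$$
where the $\xi_i$ are i.i.d. and positive, with a law that does not depend on $N$. Chernoff's bound gives $\epsilon>0$ such that $\mathbb P(\sum\xi_i\le\epsilon N)\le e^{-N}$ for all $N$. Therefore
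$$\nu_c\Big(\int_Iy\le\epsilon|I|^{3/2}N^{-1/2}\Big)\le Ce^{-N}.$$

Take $N=\lceil(2\kappa+2)\delta^{-1/2}\rceil$, and use (3.1) and Borel–Cantelli. There is a constant $c_1>0$ such that, almost surely, $\int_Iu_\delta\ge c_1\delta^{1/4}$ for all small dyadic $\delta$.

Finally, choose $h\in C_c^\infty(0,1)$ with $h\ge1_I$ and with support in $\{u_0=0\}$. By (1.2),
$$c_1\delta^{1/4}\le\langle u_\delta,h\rangle\le\|h''\|_\infty L_\delta+O(\delta^{1/3}).$$
Since $L$ is nondecreasing, $\liminf_{t\downarrow0}t^{-1/4}L_t>0$. ∎
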